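\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{eg}[thm]{Example}

\font\cyr=wncyr10
\newcommand{\sha}{{\mbox{\cyr x}}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\Sh}{Sh}
\DeclareMathOperator{\Li}{Li}
\allowdisplaybreaks

\begin{document}

\title[Double Shuffle Relations at Level $N$]{A Short Proof of the Double Shuffle Relations\\ for Double Eisenstein Series at Level $N$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gangl, Kaneko and Zagier showed that the double shuffle relations lift from double zeta values to double Eisenstein series. Yuan and Zhao extended this to every level $N$. Their proof requires the solvability of a linear system in weight two, which they obtain from an identity for divisor functions and a rank computation. In this paper we prove their theorems without either ingredient. After a shift of the unknowns the system becomes homogeneous, so its zero solution gives a closed formula valid at all levels. The rest of the proof comes from splitting one product of $q$-series in two ways. The divisor identity and the list of free variables are recovered as consequences.
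\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A product of two Riemann zeta values can be expanded into double zeta values in two ways, and the resulting identities are called the double shuffle relations. In \cite{GKZ} Gangl, Kaneko and Zagier lifted these relations to $q$-series, the double Eisenstein series. Kaneko and Tasaka \cite{KT} treated level 2, and Yuan and Zhao \cite{YZ} treated all levels. More recently Kina \cite{Kina} studied a variant at level 4, and Kanno \cite{Kanno}, extending work of Bachmann and Tasaka \cite{BT}, used the Goncharov coproduct to obtain double shuffle relations at every level and depth for factors whose exponents are all at least 2. For the full statement of \cite{YZ}, which allows the exponent 1, we know of no earlier proof other than the original one.

Fix $N\ge1$, and put $\eta=e^{2\pi i/N}$ and $q=e^{2\pi i\tau}$. The letters $a,b$ always denote classes in $\Z/N\Z$. Order the points $mN\tau+c$ lexicographically by $(m,c)\in\Z^2$. The double Eisenstein series at level $N$ are the sums
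\begin{equation}\label{equ:lattice}
\frac1{(2\pi i)^{r+s}}\sum_{\substack{mN\tau+c\,\succ\, nN\tau+d\,\succ\,0\\ c\equiv a,\ d\equiv b\ (\mathrm{mod}\ N)}}
\frac1{(mN\tau+c)^r(nN\tau+d)^s}\qquad(r\ge3,\ s\ge2).
\end{equation}
Their Fourier expansions make sense for all $r,s\ge1$ once the zeta values in them are regularized. The main results of Yuan and Zhao concern these $q$-series \cite[Theorem~6.5]{YZ} and their combinatorial part \cite[Theorem~6.3]{YZ}. Our goal is to prove both; they are Theorems~\ref{thm:G} and~\ref{thm:E} below.

The principal obstacle in \cite{YZ} is to choose certain correction terms $\gamma^{a,b}$ and $\lambda^{a,b}$, which must satisfy $N^2+N$ inhomogeneous linear equations. Sections 7 and 8 of that paper prove that the equations are consistent. They evaluate sums of roots of unity prime by prime, construct left null vectors of the matrix, and bound its rank by an elimination along binary trees. Our observation is that none of this is needed. The equations are exactly the double shuffle relations in weight two. These relations are \emph{homogeneous} in the corrected series, and the corrections can be chosen so that all corrected series of weight two are zero.

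The paper is arranged as follows. Section~\ref{sec:zeta} fixes the notation and treats the constant terms. Section~\ref{sec:key} proves one identity which applies both to Bernoulli numbers and to zeta values, so that the decomposition of zeta values in \cite[\S5]{YZ} is also avoided. The two theorems follow in Section~\ref{sec:main}. Section~\ref{sec:system} is not part of their proof; it recovers the main statements of \cite[\S\S7--8]{YZ}. We take definitions from \cite{YZ}, but no results.

The generating series and the two splittings in Section~\ref{sec:key} are not new. They go back to \cite{GKZ} and appear at level $N$ in \cite[\S6]{YZ}, where the correction term $\varepsilon$ is also computed. The second splitting is the partition relation explained in \cite{Ba}. The idea of letting other constants play the role of zeta values is developed at level one by Bachmann and Burmester \cite{BB}. Sending the symbols of weight two to zero is familiar for zeta values at level one (see \cite[\S1]{Ba}). What we add is that this trivial solution solves the system of Yuan and Zhao.

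\section{Generating series and zeta values at level $N$}\label{sec:zeta}

We combine a residue class and a variable into one symbol, $x=(a,X)$ or $y=(b,Y)$, and add such symbols componentwise. Then
\[
e(x)=\eta^ae^{-X/N}\qquad\text{satisfies}\qquad e(x+y)=e(x)e(y).
\]
Families $F_k^a$ and $F_{r,s}^{a,b}$ of elements of $\CC[T][[q]]$ are identified with the formal series
\[
F(x)=\sum_{k\ge1}F_k^aX^{k-1},\qquad F(x,y)=\sum_{r,s\ge1}F_{r,s}^{a,b}X^{r-1}Y^{s-1}.
\]
We use one operator on series of the first kind and two on series of the second kind:
\begin{gather*}
\Delta F=\delta_{a,b}\frac{F(x)-F(y)}{X-Y},\\
\St F=F(x,y)+F(y,x),\qquad \Sh F=F(x+y,y)+F(x+y,x).
\end{gather*}
Their coefficients of $X^{r-1}Y^{s-1}$ are, respectively,
\begin{equation}\label{equ:coeff}
\delta_{a,b}F_{r+s}^a,\qquad F_{r,s}^{a,b}+F_{s,r}^{b,a},\qquad
\sum_{j+l=r+s}\Big[\tbinom{j-1}{r-1}F_{j,l}^{a+b,b}+\tbinom{j-1}{s-1}F_{j,l}^{a+b,a}\Big].
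\end{equation}
Here and below, summation indices are positive integers unless stated otherwise.

We now recall the regularized zeta values of \cite[\S3]{YZ}. For $N$-th roots of unity $\xi,\omega$ let
\[
\Li_r(\xi)=\sum_m\frac{\xi^m}{m^r},\qquad
\Li_{r,s}(\xi,\omega)=\sum_m\frac{\xi^m}{m^r}\sum_{n<m}\frac{\omega^n}{n^s}.
\]
These converge if $(r,\xi)\ne(1,1)$, by partial summation when $r=1$. In the remaining cases put $\Li_1(1)=T$, $\Li_{1,1}(1,1)=T^2/2$ and, for $(s,\omega)\ne(1,1)$,
\[
\Li_{1,s}(1,\omega)=T\Li_s(\omega)-\sum_{j=2}^s\Li_{j,s+1-j}(1,\omega)-\Li_{s,1}(\omega,\omega^{-1}).
\]
Summing over all $N$-th roots of unity, define
\[
\zeta^a(r)=\frac1N\sum_\xi\xi^{-a}\Li_r(\xi),\qquad
\zeta_\sha^{a,b}(r,s)=\frac1{N^2}\sum_{\xi,\omega}\xi^{-a}\omega^{-b}\Li_{r,s}(\xi,\omega).
\]
For $r\ge2$ these are the sums $\sum m^{-r}$ and $\sum_{m>n}m^{-r}n^{-s}$ over $m\equiv a$, $n\equiv b\pmod N$, and we set $\zeta_*^{a,b}(r,s)=\zeta_\sha^{a,b}(r,s)$. For $s\ge2$ we set
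\[
\zeta_*^{a,b}(1,s)=\zeta^a(1)\zeta^b(s)-\zeta_*^{b,a}(s,1)-\delta_{a,b}\zeta^a(s+1).
\]
The value $\zeta_*^{a,b}(1,1)$ plays no role and may be chosen arbitrarily. Finally, for $\sharp=*$ or $\sha$, let
\[
Z_k^a=(2\pi i)^{-k}\zeta^a(k),\qquad Z_{r,s;\sharp}^{a,b}=(2\pi i)^{-r-s}\zeta_\sharp^{a,b}(r,s).
\]

\begin{prop}\label{prop:zeta}
We have $Z(x)Z(y)=\Sh Z_\sha$. Apart from the coefficient of $X^0Y^0$, we also have $Z(x)Z(y)=\St Z_*+\Delta Z$.
\end{prop}

\begin{proof}
This is the classical argument. Compare the coefficients of $X^{r-1}Y^{s-1}$ in
\[
\frac1{(m-X)(n-Y)}=\frac1{m+n-X-Y}\Big(\frac1{n-Y}+\frac1{m-X}\Big),
\]
multiply by $t^{m+n}\xi^m\omega^n$, sum over $m,n$, and let $t\to1^-$. If neither $(r,\xi)$ nor $(s,\omega)$ is $(1,1)$, Abel's theorem gives
\[
\Li_r(\xi)\Li_s(\omega)=\sum_{j+l=r+s}\Big[\tbinom{j-1}{r-1}\Li_{j,l}(\xi,\omega/\xi)+\tbinom{j-1}{s-1}\Li_{j,l}(\omega,\xi/\omega)\Big].
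\]
Otherwise this equation is the definition of the regularized value. Multiplying by $N^{-2}\xi^{-a}\omega^{-b}$ and summing over $\xi,\omega$ proves the first claim. For $r,s\ge2$ the second follows by splitting $\sum m^{-r}n^{-s}$ into $m>n$, $m<n$ and $m=n$. If exactly one of $r,s$ is 1, it holds by definition.
\end{proof}

The other constants we need are defined by the Bernoulli polynomials $B_k$:
\[
\beta_k^a=-\frac1{2N\,k!}\sum_{l=1}^N\eta^{-la}B_k(l/N)\qquad(k\ge1).
\]

\begin{lem}\label{lem:reflect}
Both $A=\beta$ and $A=Z$ satisfy
\begin{equation}\label{equ:reflect}
A(x)-A(-x)=\frac{\delta_{a,0}}X-\frac1{2N}\cdot\frac{1+e(x)}{1-e(x)}.
\end{equation}
\end{lem}

\begin{proof}
From $\sum_{k\ge0}B_k(t)X^k/k!=Xe^{tX}/(e^X-1)$ we get
\[
\beta(x)=\frac{\delta_{a,0}}{2X}-\frac1{2N}\sum_{l=1}^N\frac{e(-lx)}{e(-Nx)-1}
=\frac{\delta_{a,0}}{2X}-\frac1{2N}\cdot\frac1{1-e(x)},
\]
which gives \eqref{equ:reflect} for $\beta$. Next, $\zeta^a(k)+(-1)^k\zeta^{-a}(k)$ is the sum of $n^{-k}$ over all nonzero integers $n\equiv a$. For $k=1$ the terms in $T$ cancel and the sum is taken symmetrically. So for small $X\neq0$ the partial fraction expansion of $\coth$ gives
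\[
Z(x)-Z(-x)=\sum_{\substack{n\in\Z\setminus\{0\}\\ n\equiv a}}\frac1{2\pi in-X}
=\frac{\delta_{a,0}}X-\frac1{2N}\coth\frac{X-2\pi ia}{2N},
\]
which is \eqref{equ:reflect} for $Z$.
\end{proof}

\section{A key identity for the divisor series at level $N$}\label{sec:key}

The single and double divisor series $g_k^a$ and $g_{r,s}^{a,b}$ are the coefficients of
\[
g(x)=-\frac1N\sum_{u,v}e(vx)q^{uv},\qquad
g(x,y)=\frac1{N^2}\sum_{u>u'}\sum_{v,v'}e(vx+v'y)q^{uv+u'v'}.
\]
These are the $q$-series of \cite[Corollary~4.2]{YZ} divided by $(2\pi i)^{\text{weight}}$. That normalization is marked by a tilde in \cite{YZ}, and we omit the tilde throughout. Put
\[
f_2^a=\frac1{N^2}\sum_{u,v}u\,\eta^{av}q^{uv},\qquad (g_0^a)'=Nf_2^a,\qquad
(g_k^a)'=\frac q{Nk}\frac{d}{dq}g_k^a\quad(k\ge1),
\]
and $g'(x)=\sum_{k\ge1}(g_k^a)'X^{k-1}$. Expanding the exponential shows that
\begin{equation}\label{equ:h}
h(x):=\frac1N\sum_{u,v}u\,e(vx)q^{uv}=\sum_{k\ge0}(g_k^a)'X^k=Nf_2^a+Xg'(x).
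\end{equation}
For a family of constants $A_k^a\in\CC[T]$ define
\begin{align*}
Q_A(x,y)&=g(x)g(y)+g(x)A(y)+A(x)g(y),\\
D_A(x,y)&=g(x,y)+g(x)A(y)+\big(g(y)-g(x)\big)A(x-y).
\end{align*}
By the binomial theorem, the coefficient of $X^{r-1}Y^{s-1}$ in $D_A$ is
\[
(D_A)_{r,s}^{a,b}=g_{r,s}^{a,b}+g_r^aA_s^b+\sum_{p+j=r+s}A_p^{a-b}
\Big[(-1)^s\tbinom{p-1}{s-1}g_j^a+(-1)^{p-r}\tbinom{p-1}{r-1}g_j^b\Big].
\]

\begin{prop}\label{prop:key}
If $A$ satisfies \eqref{equ:reflect}, then
\begin{align}
Q_A&=\St D_A+\Delta g+\frac{g(x)+g(y)}{2N},\label{equ:keySt}\\
Q_A&=\Sh D_A+\frac{h(x+y)+g(x+y)}N.\label{equ:keySh}
\end{align}
\end{prop}

\begin{proof}
We split the sum
\[
g(x)g(y)=\frac1{N^2}\sum_{u,u',v,v'}e(vx+v'y)q^{uv+u'v'}
\]
first by comparing $u$ with $u'$, and then by comparing $v$ with $v'$.

(1) The terms with $u\ne u'$ give $\St g$. With $c=(1+e(x-y))/(1-e(x-y))$ we have the geometric sum
\[
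2\sum_{v+v'=w}e(vx+v'y)=c\,\big(e(wy)-e(wx)\big)-e(wx)-e(wy).
\]
Applying it to the terms with $u=u'$, we find
\[
g(x)g(y)=\St g-\frac c{2N}\big(g(y)-g(x)\big)+\frac{g(x)+g(y)}{2N}.
\]
By \eqref{equ:reflect}, $-c/(2N)=A(x-y)-A(y-x)-\delta_{a,b}/(X-Y)$. Substituting this and adding $g(x)A(y)+A(x)g(y)$ to both sides gives \eqref{equ:keySt}.

(2) The terms with $v'>v$ give $g(x+y,y)$, because
\[
vx+v'y=v(x+y)+(v'-v)y,\qquad uv+u'v'=(u+u')v+u'(v'-v).
\]
By symmetry the terms with $v>v'$ give $g(x+y,x)$. Those with $v=v'$ give $N^{-2}\sum_{w,v}(w-1)e(v(x+y))q^{wv}$, where $w=u+u'$. Thus
\[
g(x)g(y)=\Sh g+\frac{h(x+y)+g(x+y)}N.
\]
In $\Sh D_A-\Sh g$ the four terms containing $g(x+y)$ cancel, and what remains is $g(x)A(y)+A(x)g(y)$. This proves \eqref{equ:keySh}.
\end{proof}

\section{The double shuffle relations at level $N$}\label{sec:main}

We begin with the combinatorial series of \cite[Definition~6.2]{YZ}.

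\begin{defn}
Given any $q$-series $\gamma^{a,b}$ and $\lambda^{a,b}=\lambda^{b,a}$, put $E_1^a=E_2^a=0$ and $E_k^a=g_k^a$ for $k>2$. For $r,s\ge1$ put
\begin{align*}
\varepsilon_{r,s}^{a,b}&=\delta_{r,2}(g_s^b)'-\delta_{r,1}(g_{s-1}^b)'
+\delta_{s,1}\big((g_{r-1}^a)'+g_r^a\big)+N\delta_{r,1}\delta_{s,1}\gamma^{a,b},\\
E_{r,s}^{a,b}&=(D_\beta)_{r,s}^{a,b}+\frac{\varepsilon_{r,s}^{a,b}}{2N},\\
P_{r,s}^{a,b}&=g_r^ag_s^b+\beta_r^ag_s^b+\beta_s^bg_r^a
+\frac{\delta_{r,2}(g_s^b)'+\delta_{s,2}(g_r^a)'}{2N}+\delta_{r,1}\delta_{s,1}\lambda^{a,b}.
\end{align*}
\end{defn}

Let $V$ be the $\Q$-span of the series $f_2^a$ and $g_2^a$, $a\in\Z/N\Z$.

\begin{thm}\label{thm:E}
For every $N\ge1$ the linear system
\begin{equation}\label{equ:system}
\begin{aligned}
\gamma^{a,b}+\gamma^{b,a}-2\lambda^{a,b}&=2\delta_{a,b}\,g_2^a,\\
\gamma^{a+b,a}+\gamma^{a+b,b}-2\lambda^{a,b}&=f_2^a+f_2^b
\end{aligned}
\qquad(a,b\in\Z/N\Z)
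\end{equation}
has the solution
\begin{equation}\label{equ:solution}
\begin{aligned}
\lambda^{a,b}&=-g_1^ag_1^b-\beta_1^ag_1^b-\beta_1^bg_1^a,\\
\gamma^{a,b}&=f_2^b-f_2^a-\frac{g_1^a}N-2\Big(g_{1,1}^{a,b}+\beta_1^bg_1^a+\beta_1^{a-b}(g_1^b-g_1^a)\Big).
\end{aligned}
\end{equation}
It also has a solution with all entries in $V$. For any solution, and all $r,s\ge1$,
\begin{equation}\label{equ:DSE}
\begin{aligned}
P_{r,s}^{a,b}&=E_{r,s}^{a,b}+E_{s,r}^{b,a}+\delta_{a,b}E_{r+s}^a\\
&=\sum_{j+l=r+s}\left[\binom{j-1}{r-1}E_{j,l}^{a+b,b}+\binom{j-1}{s-1}E_{j,l}^{a+b,a}\right].
\end{aligned}
\end{equation}
\end{thm}

\begin{proof}
Leave $\gamma$ and $\lambda$ arbitrary for the moment, and write $W=Xg'(y)+Yg'(x)$. The definitions say that
\[
E(x,y)=D_\beta+\frac{\varepsilon}{2N},\qquad P=Q_\beta+\frac W{2N}+\lambda^{a,b},\qquad
\Delta E=\Delta g-\delta_{a,b}\,g_2^a,
\]
where $\varepsilon(x,y)=Xg'(y)-h(y)+h(x)+g(x)+N\gamma^{a,b}$. Using \eqref{equ:h} for $h(x)$ and $h(y)$ in the second line, we get
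\begin{align*}
\St\varepsilon&=W+g(x)+g(y)+N(\gamma^{a,b}+\gamma^{b,a}),\\
\Sh\varepsilon&=W+2h(x+y)+2g(x+y)+N(\gamma^{a+b,a}+\gamma^{a+b,b}-f_2^a-f_2^b).
\end{align*}
Proposition~\ref{prop:key} with $A=\beta$ therefore yields
\begin{equation}\label{equ:defect}
\begin{aligned}
2(\St E+\Delta E-P)&=\gamma^{a,b}+\gamma^{b,a}-2\lambda^{a,b}-2\delta_{a,b}\,g_2^a,\\
2(\Sh E-P)&=\gamma^{a+b,a}+\gamma^{a+b,b}-2\lambda^{a,b}-f_2^a-f_2^b.
\end{aligned}
\end{equation}
In view of \eqref{equ:coeff}, this shows that \eqref{equ:system} and \eqref{equ:DSE} are equivalent.

The right-hand sides of \eqref{equ:defect} do not involve $X$ or $Y$, so we may compute them by setting $X=Y=0$ on the left. Since $E_2^a=0$, they equal
\[
2\big(E_{1,1}^{a,b}+E_{1,1}^{b,a}-P_{1,1}^{a,b}\big)\qquad\text{and}\qquad
2\big(E_{1,1}^{a+b,b}+E_{1,1}^{a+b,a}-P_{1,1}^{a,b}\big).
\]
Now $E_{1,1}^{a,b}$ is $\gamma^{a,b}/2$ plus a fixed series, and $P_{1,1}^{a,b}$ is $\lambda^{a,b}$ plus a fixed series symmetric in $a,b$. So we can choose $\gamma$ and $\lambda$ to make
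\[
E_{1,1}^{a,b}=P_{1,1}^{a,b}=0\qquad\text{for all }a,b.
\]
This choice is \eqref{equ:solution}. It makes both expressions vanish, and hence solves \eqref{equ:system}.

Finally, \eqref{equ:system} has integer coefficients and right-hand sides in $V$. Any $\Q$-linear projection onto $V$ therefore takes this solution to a solution in $V$.
\end{proof}

\begin{rem}
The closed form for $\beta(x)$ used in \cite[\S6]{YZ} corresponds to summing over $0\le l<N$ in the definition of $\beta_k^a$, and exceeds ours by the constant $1/(2N)$. This does not affect \eqref{equ:reflect}, so the theorem and its proof hold with either convention.
\end{rem}

\begin{eg}
For $N=1$ we have $\beta_1=-1/4$, so \eqref{equ:solution} reads $\lambda=g_1/2-g_1^2$ and $\gamma=-g_1/2-2g_{1,1}$. Here $g_1=-q-2q^2-2q^3-\cdots$ and $g_{1,1}=q^3+\cdots$. Thus $\gamma-\lambda=q+3q^2+4q^3+\cdots$, in agreement with the required value $g_2=f_2=\sum_{u,v}vq^{uv}$.
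\end{eg}

We turn to the Eisenstein series themselves, as in \cite[Definitions~4.3 and~4.5]{YZ}.

\begin{defn}
For $k,r,s\ge1$ and $\sharp=*$ or $\sha$, put
\[
G_k^a=Z_k^a+g_k^a,\qquad G_{r,s;\sharp}^{a,b}=Z_{r,s;\sharp}^{a,b}+(D_Z)_{r,s}^{a,b}.
\]
\end{defn}

For $r\ge3$ and $s\ge2$ the second series is the Fourier expansion of \eqref{equ:lattice}, by \cite[Theorem~4.4]{YZ}. This motivates the definition but is not used below.

\begin{thm}\label{thm:G}
Let $N,r,s\ge1$ and $k=r+s$. If $(r,s)\ne(1,1)$, then
\[
G_r^aG_s^b=G_{r,s;*}^{a,b}+G_{s,r;*}^{b,a}+\delta_{a,b}G_k^a+\frac{\delta_{s,1}g_r^a+\delta_{r,1}g_s^b}{2N}.
\]
For all $r,s\ge1$,
\begin{multline*}
G_r^aG_s^b=\sum_{j+l=k}\left[\binom{j-1}{r-1}G_{j,l;\sha}^{a+b,b}+\binom{j-1}{s-1}G_{j,l;\sha}^{a+b,a}\right]\\
+\binom{k-2}{s-1}\frac{(g_{k-2}^{a+b})'+g_{k-1}^{a+b}}N.
\end{multline*}
\end{thm}

\begin{proof}
We have $G(x)G(y)=Z(x)Z(y)+Q_Z$. Apply Proposition~\ref{prop:zeta} to the first term and Proposition~\ref{prop:key} to the second. This gives
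\begin{align*}
G(x)G(y)&=\St G_*+\Delta G+\frac{g(x)+g(y)}{2N},\\
G(x)G(y)&=\Sh G_\sha+\frac{h(x+y)+g(x+y)}N,
\end{align*}
where the coefficient of $X^0Y^0$ is excluded in the first line. Now take the coefficient of $X^{r-1}Y^{s-1}$, using \eqref{equ:coeff} and \eqref{equ:h}.
\end{proof}

\begin{rem}
In \cite[Theorem~6.5]{YZ} the shuffle relation for $r=s=1$ is stated separately, with the additional term $\frac12(f_2^a+f_2^b)-\frac1{2N}\big((g_0^a)'+(g_0^b)'\big)$. This term is zero because $(g_0^a)'=Nf_2^a$, so that case is included above.
\end{rem}

\section{Consequences for the linear system}\label{sec:system}

We finish by deducing the two results on which the original proof was based. The first line of \eqref{equ:system} determines $\lambda$ from $\gamma$. Eliminating $\lambda$ leaves
\begin{equation}\label{equ:reduced}
\gamma^{a,b}+\gamma^{b,a}-\gamma^{a+b,b}-\gamma^{a+b,a}=2\delta_{a,b}\,g_2^a-f_2^a-f_2^b.
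\end{equation}
Its solvability implies the divisor identity of \cite[Theorem~7.2 and Corollary~7.3]{YZ}.

\begin{cor}
With $p$ running over primes, we have
\[
\sum_{a\in(\Z/N\Z)^\times}g_2^a=N\sum_{a\in\Z/N\Z}f_2^a\prod_{p\mid\gcd(a,N)}\Big(1-\frac1p\Big).
\]
\end{cor}

\begin{proof}
Sum \eqref{equ:reduced} over the pairs with $\gcd(a,b,N)=1$. The maps sending $(a,b)$ to $(b,a)$, $(a+b,b)$ and $(a+b,a)$ permute these pairs, so the left-hand side sums to zero. For given $a$, the number of such $b$ is $N\prod_{p\mid\gcd(a,N)}(1-1/p)$.
\end{proof}

The description of all solutions in \cite[Theorem~8.1]{YZ} comes down to Euclid's algorithm.

\begin{cor}
Prescribe arbitrary values in $V$ for $\gamma^{a,b}$ with $0\le b<a<N$, and for $\gamma^{N-d,N-d}$ with $d\mid N$. These values extend to exactly one solution of \eqref{equ:system} in $V$. The same holds with $\CC[[q]]$ in place of $V$.
\end{cor}

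\begin{proof}
By Theorem~\ref{thm:E} we may subtract a solution in $V$, and so replace the right-hand side of \eqref{equ:reduced} by zero. Form a directed graph whose vertices are the unordered pairs $\{a,b\}$, with $a=b$ allowed. For each ordered pair $(a,b)$ draw an edge from $\{a,b\}$ to $\{a-b,b\}$ carrying the flow $\gamma^{a,b}$. The homogeneous equations say that outflow equals inflow at every vertex.

Label the vertex $\{N-m,N-n\}$ by $[m,n]=[n,m]$, where $1\le n\le m\le N$, and call $[d,d]$ a root if $d\mid N$. No unprescribed edge leaves a root, and exactly one leaves each other vertex $[m,n]$. It goes to $[m-n,n]$ if $m>n$, and to $[N,n]$ if $m=n$. Following these edges is the subtractive Euclidean algorithm, applied first to $m,n$ and then, if necessary, to $N$ and $\gcd(m,n)$. It ends at the root with $d=\gcd(m,n,N)$.

The unprescribed edges thus form a spanning forest with one tree for each $d\mid N$. Every edge of the graph preserves $\gcd(a,b,N)$, so each prescribed edge closes a unique cycle with the forest. Sending each prescribed value around its cycle gives a solution. It is unique, because a conserved flow supported on a forest vanishes, as one sees by removing leaves.
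\end{proof}

\end{document}
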